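# A short proof that rank one words model measure preserving transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Hill proved that their Polish space of rank one words is a model for measure preserving transformations in the sense of Foreman, Rudolph and Weiss. We give a short, self-contained proof for the same space, topology and map. It rests on one observation about the gaps between zeros and one coding lemma. It applies to every rank one transformation, with no exception for odometers.

## 1. The theorem

We recall the definitions of [GH1].

**Words.** Let $\mathcal F$ be the set of finite binary words that begin and end with $0$. For $u\in\mathcal F$, let $|u|$ be its length, $Z(u)$ its number of zeros, and $\delta(u)=Z(u)/|u|$. A word is *built from* $u$ if it has the form $u1^{a_1}u1^{a_2}u\cdots$ with $a_i\ge0$, ending with a copy of $u$ if it is finite. Write $u\prec v$ if the finite word $v\neq u$ is built from $u$. Write $u\prec_s v$ if moreover all the $a_i$ are equal.

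A *generating sequence* is a chain $0=v_0\prec v_1\prec\cdots$. Its limit is the infinite word having every $v_n$ as a prefix. Let $\mathcal R$ be the set of such limits that are *aperiodic*, that is, not of the form $yyy\cdots$. The numbers $\delta(v_n)$ are nonincreasing. For the limit word $V$ put $\delta(V)=\lim\delta(v_n)$, and let
$$\mathcal R^*=\{V\in\mathcal R:\delta(V)>0\}.$$
(Gao and Hill use $\rho=1/\delta-1$.)

A word $V\in\mathcal R^*$ codes the system $(X_V,\mu_V,\sigma)$. Here $X_V\subseteq\{0,1\}^{\mathbb Z}$ consists of the sequences whose finite subwords all occur in $V$, and $\sigma$ is the shift. The measure $\mu_V$ gives the cylinder of a word $\alpha$ the limiting frequency of $\alpha$ in $v_n$.

**The topology.** A word $v$ is *canonical* for $V\in\mathcal R$ if $V$ is built from $v$, but is not built from any two words $u,w$ with $u\prec v\prec w$ and $u\prec_s w$. (See [GH3, §2]. The order is misprinted in [GH1, Definition 3.3].) The canonical words form a generating sequence $\kappa_0(V)\prec\kappa_1(V)\prec\cdots$. This fact from [GH2] is needed to state the theorem, and the Appendix proves it for completeness.

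Let $d(V,W)=2^{-\ell}$, where $\ell$ is the supremum of the lengths of the common canonical words of $V$ and $W$. The topology $\tau^*$ on $\mathcal R^*$ is generated by the $d$-topology and the sets
$$\mathcal O(N,r)=\Big\{V\in\mathcal R^*:\frac1{\delta(V)}\le\frac1{\delta(\kappa_N(V))}+r\Big\},\qquad N\ge0,\quad r\in\mathbb Q_{>0}.$$

**The map.** Let $\mathbf{MPT}$ be the group of invertible transformations of $[0,1)$ preserving Lebesgue measure $\lambda$, modulo null sets. In its weak topology, $T_k\to T$ means that $\lambda(T_kE\triangle TE)\to0$ for all Borel $E$. A *tower* for $T$ is a sequence of disjoint Borel *levels* $B,TB,\dots,T^{h-1}B$. We use the same symbol for a tower and its union.

A generating sequence with $a=\lim\delta(v_n)>0$ defines a transformation by cutting and stacking. Start with $\mathcal T_0=[0,a)$. If $v_{n+1}=v_n1^{a_1}\cdots1^{a_{q-1}}v_n$, cut $\mathcal T_n$ into $q$ columns of equal width. Stack them from left to right, with $a_i$ spacer intervals above the $i$th column, to form $\mathcal T_{n+1}$. Spacers are taken consecutively from the left of the unused part of $[0,1)$. The transformation translates each level onto the next. The tower $\mathcal T_n$ has height $|v_n|$ and measure $a/\delta(v_n)\to1$.

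The set $\mathbf R_1\subseteq\mathbf{MPT}$ of *rank one* transformations consists of the isomorphic copies of these maps, with periodic limit words allowed. For $V\in\mathcal R^*$, let $\pi(V)$ be the map defined by $(\kappa_n(V))$.

**Theorem.** *The space $(\mathcal R^*,\tau^*)$ is Polish, and:*

* **(A)** *$\pi:\mathcal R^*\to\mathbf R_1$ is continuous;*
* **(B)** *$\pi(V)\cong(X_V,\mu_V,\sigma)$ for every $V\in\mathcal R^*$;*
* **(C)** *for every $T\in\mathbf R_1$, the set $\{V:\pi(V)\cong T\}$ is dense in $\mathcal R^*$.*

This is the main theorem of Gao and Hill [GH1, Theorem 5.1], with their comeager subset of $\mathbf R_1$ taken to be all of $\mathbf R_1$. Since $\mathbf R_1$ is well known to be comeager in $\mathbf{MPT}$, it says that $(\mathcal R^*,\pi)$ is a model in the sense of [F].

### Previous work and what is new

The proof in [GH1] relies on the theory developed in [GH2]: the order structure of the words that build $V$, the completeness of $d$, and isomorphisms given by replacement schemes. For density, it modifies a word, determines the whole canonical sequence of the result, and estimates $\rho$ along that sequence. It excludes odometers and leaves (B) to the reader. Section 6 of [GH1] derives a second description of $\tau^*$ from the same theory and remarks, without details, that a direct proof from it is possible.

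Danilenko [D, Theorem F] proved an analogue for monotileable amenable groups. It concerns a different space of codes, the $(C,F)$-parameters. Adams, Ferenczi and Petersen [AFP] showed that every rank one transformation, odometers included, has a symbolic presentation; see also [D, Theorem N]. So the statement above can be assembled from the literature. What is new is the proof, which is simpler in three ways.

1. One coding lemma proves both (B) and the isomorphism needed in (C). The density argument is then a single construction and a single limit. It computes no canonical sequence and has no exceptional case.
2. The topology is identified by a local finiteness argument. Apart from their existence, no structure theory of canonical sequences is used, and neither is the completeness of $d$.
3. Continuity follows from pointwise convergence, with no estimates.

Several ingredients are borrowed. Gap sequences and the uniqueness of parsing appear in [GH2]. The base in Lemma 3 is essentially that of [GH1, §6], and the word $u^{k-1}1^tu$ in Section 5 comes from [GH1, §5]. Turning columns into spacers is an idea used in [AFP].

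Besides basic measure theory and Poincaré recurrence, we quote only three textbook facts.

* A $G_\delta$ subset of a Polish space is Polish [K, 3.11].
* Declaring countably many closed sets open keeps a topology Polish [K, 13.2–13.3].
* A Borel injection between standard Borel spaces is a Borel isomorphism onto a Borel set [K, 15.2].

## 2. Gaps and the topology

Suppose a one- or two-sided infinite word is written as copies of $u\in\mathcal F$ separated by finite, possibly empty, runs of 1s. Put $p=Z(u)$. Number the zeros consecutively, starting from $1$ in the one-sided case. Let the *gap* $g(i)$ be the number of 1s between zeros $i$ and $i+1$.

Unless zero $i$ ends a copy of $u$, gaps $i$ and $i+p$ occupy the same place in two consecutive copies. Hence
$$g(i+p)\ne g(i)\quad\Longrightarrow\quad\text{zero $i$ ends one of the copies of $u$.}\tag{$\star$}$$
If the word is aperiodic, such an $i$ exists.

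**Lemma 1.** *If an aperiodic word $V$ is built from $u$, then $u\prec v$ for every sufficiently long $v$ from which $V$ is built.*

*Proof.* Put $p=Z(u)$ and choose $i$ with $g(i+p)\neq g(i)$. Suppose $q=Z(v)>i+p$. By $(\star)$ for $v$,
$$g(i+q)=g(i)\ne g(i+p)=g(i+p+q).$$
By $(\star)$ for $u$, both $i$ and $i+q$ are multiples of $p$. So $p\mid q$, and $v$ ends where a copy of $u$ ends. ∎

In particular, any two generating sequences of $V\in\mathcal R$ have interlacing subsequences. So $\delta(V)$ and $\mu_V$ do not depend on the sequence chosen. Put
$$[u]=\{V\in\mathcal R: V\text{ is built from }u\}.$$
If $V\in[u]$, then for large $n$ the word $v_n$ is built from $u$ and is not a power of $u$. Therefore
$$V\in[u]\quad\Longrightarrow\quad\delta(V)<\delta(u).\tag{1}$$

**Lemma 2.** *The sets $[u]$ form a base for the $d$-topology on $\mathcal R$, and each $\kappa_n$ is locally constant.*

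*Proof.* Work in the topology generated by the sets $[u]$. Fix $V\in\mathcal R$ and put $v_m=\kappa_m(V)$. By Lemma 1, the sets $[v_m]$ form a neighbourhood base at $V$. In particular, this topology refines the product topology. Failure to be built from $u$ is witnessed by one wrong gap, hence by a finite prefix. So each $[u]$ is clopen.

Fix $v\in\mathcal F$. The set of words for which $v$ is canonical is
$$[v]\setminus\bigcup\big\{[w]: u\prec v\prec w\text{ and }u\prec_s w\text{ for some }u\big\}.$$
Each such $w=(u1^a)^ku$ is a prefix of $yyy\cdots$, where $y=u1^a$ is a prefix of $v$. There are finitely many of these periodic words, so for some $\ell$ the word $V$ differs from all of them within its first $\ell$ letters. On the neighbourhood of $V$ that fixes those letters, only the finitely many $w$ with $|w|<\ell$ contribute to the union. Hence the truth value of "$v$ is canonical" is constant near $V$. Applying this to all $v$ with $|v|\le|v_n|$ shows that $\kappa_n$ is constant near $V$.

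It follows that every $d$-ball about $V$ contains some $[v_m]$. Conversely, if $d(V,W)\le2^{-|v_m|}$, then $W$ is built from some $v_k$ with $k\ge m$, so $W\in[v_m]$. The two topologies therefore agree. ∎

**Lemma 3.** *The sets*
$$U(u,c)=\{V\in[u]:\delta(V)\ge c\},\qquad u\in\mathcal F,\quad c\in\mathbb Q\cap(0,1),$$
*form a base for $\tau^*$. This topology is Polish and makes $\delta$ continuous.*

*Proof.* On each open set where $\kappa_N$ is constant, $\mathcal O(N,r)$ is given by a condition $\delta\ge c$ with $c\in\mathbb Q\cap(0,1)$. Conversely, $\{\delta\ge c\}=\mathcal O(0,1/c-1)$. With Lemma 2 this gives the base. By (1), the set $\{\delta<c\}$ is the union of the $[u]$ with $\delta(u)<c$, so it is $d$-open. Both $\{\delta<c\}$ and $\{\delta\geq c\}$ are thus open in $\mathcal R^*$, and $\delta$ is continuous.

The aperiodic words that begin with $0$ and have infinitely many zeros form a $G_\delta$ subset of $\{0,1\}^{\mathbb N}$. In it, declare the closed conditions "built from $u$" open. By Lemma 1, $\mathcal R$ consists of the words built from arbitrarily long $u$, which is now a $G_\delta$ condition. So $\mathcal R$ is Polish. Next declare the closed sets $\{\delta\ge c\}$ open. Their union $\mathcal R^*$ is then an open subset of a Polish space, and its topology is $\tau^*$. ∎

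## 3. Continuity

*Proof of (A).* Let $V_k\to V$ in $\tau^*$, and put $T_k=\pi(V_k)$ and $T=\pi(V)$. By Lemma 3, $\theta_k=\delta(V_k)/\delta(V)\to1$. By Lemma 2, for fixed $n$ and large $k$ the words $\kappa_0,\dots,\kappa_n$ agree for $V_k$ and $V$. The $n$th tower of $T_k$ is then the $n$th tower of $T$ dilated by $\theta_k$.

Almost every $x$ is interior to a non-top level $I$ of some tower of $T$. On $I$, the map $T$ is translation by some number $b$. For large $k$ we have $x\in\theta_kI$, and so
$$T_kx=x+\theta_kb\longrightarrow Tx.$$
By dominated convergence, $\|f\circ T_k-f\circ T\|_1\to0$ for $f\in C[0,1]$. Since the maps preserve $\lambda$, this extends by approximation to all $f\in L^1$. Taking $f=1_{TE}$ gives $\lambda(T_kE\triangle TE)\to0$. ∎

## 4. The coding lemma

Say that a set $A$ *spells* $w$ on a tower of height $|w|$ if $A$ is exactly the union of the levels at whose positions $w$ has a $0$.

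**Lemma 4.** *Let $(w_n)$ be an infinite $\prec$-increasing sequence with aperiodic limit $W$. Suppose $T\in\mathbf{MPT}$ has towers $\mathcal T_n$ such that*

1. *$\lambda(\mathcal T_n)\to1$, and the largest diameter of a level of $\mathcal T_n$ tends to $0$;*
2. *one set $A$ spells $w_n$ on $\mathcal T_n$ for every $n$.*

*Then $\delta(W)=\lambda(A)>0$ and $T\cong(X_W,\mu_W,\sigma)$.*

*Proof.* Define the *name* $\phi(x)\in\{0,1\}^{\mathbb Z}$ by $\phi(x)_k=0$ if and only if $T^kx\in A$. Then $\phi T=\sigma\phi$.

Fix a word $\alpha$. On $\mathcal T_n$ minus its top $|\alpha|$ levels, the name has $\alpha$ at position $0$ exactly on the levels where $\alpha$ starts in $w_n$. The rest of the space has measure tending to $0$, and each level has measure $\lambda(\mathcal T_n)/|w_n|$. So $\phi_*\lambda$ gives the cylinder of $\alpha$ its limiting frequency in $w_n$. In particular $\delta(W)=\lambda(A)>0$, and $\phi_*\lambda=\mu_W$.

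It remains to show that $\phi$ is injective on a conull set. The set $A$ contains the base of every $\mathcal T_n$, so almost every orbit meets $A$. By Poincaré recurrence, almost every orbit does so infinitely often in both directions. Consider only such orbits.

The passages of an orbit through $\mathcal T_n$ write its name as copies of $w_n$ separated by runs of 1s. The name contains every $w_n$, so it is not periodic, since otherwise $W$ would be. Thus its gaps satisfy $g(i+p)\ne g(i)$ for some $i$, where $p=Z(w_n)$. By $(\star)$, the copies of $w_n$ end exactly at the zeros numbered $i+p\mathbb Z$. So the name determines the times of the passages through $\mathcal T_n$.

Now let $\phi(x)=\phi(y)$, and choose $k$ with $T^kx\in A$. Then $T^kx$ and $T^ky$ lie in the same level of every $\mathcal T_n$. By condition 1 they are equal, so $x=y$. ∎

*Proof of (B).* The set $A=[0,\delta(V))$ spells $\kappa_n(V)$ on the $n$th tower of $\pi(V)$. Apply Lemma 4. ∎

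## 5. Density

We write copies of $u$ along one tall tower. We then erase one thin column at each stage from there on, which forces aperiodicity.

*Proof of (C).* Let $T\in\mathbf R_1$ and let $U(u,c)$ be nonempty. By (1), $c<\delta(u)$.

We may assume that $T$ is given by cutting and stacking, with towers $\mathcal T_n$ of heights $h_n$. After passing to a subsequence of the towers, we may assume that $\mathcal T_{n+1}$ is stacked from at least $2^{n+2}$ columns of $\mathcal T_n$. Let $D_n$ be the second of these columns from the bottom of the stack, and put
$$E_n=\bigcup_{j\ge n}D_j,\qquad\text{so that}\qquad\lambda(E_n)\le2^{-n-1}.$$
For $j\ge n$, a passage of an orbit through $\mathcal T_n$ stays in one column of $\mathcal T_j$. It therefore lies inside $E_n$ or misses $E_n$. So removing $E_n$ from each level of $\mathcal T_n$ leaves a tower $\mathcal T_n'$. These towers satisfy condition 1 of Lemma 4.

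Fix a large $m$ and write $h_m=k|u|+t$ with $k\ge2$ and $0\le t<|u|$. Let $A_m$ be the set that spells
$$w_m=u^{k-1}1^tu$$
on $\mathcal T_m$. For $n\ge m$ put $A_{n+1}=A_n\setminus D_n$.

Inductively, $A_n$ spells a word $w_n$ on $\mathcal T_n$. Indeed, on $\mathcal T_{n+1}$ the set $A_n$ spells at least four copies of $w_n$ separated by runs of 1s. Removing $D_n$ overwrites the second copy with $1^{h_n}$, and the result is $w_{n+1}$. Thus
$$u\prec w_m\prec w_{m+1}\prec\cdots.$$
The limit $W$ begins with $0$ and has arbitrarily long runs of 1s, so it is aperiodic. Hence $W\in[u]$.

The set $A=\bigcap_{n\ge m}A_n$ equals $A_n\setminus E_n$ for every $n\ge m$, so it spells $w_n$ on $\mathcal T_n'$. By Lemma 4 and (B), we have $W\in\mathcal R^*$ and
$$T\cong(X_W,\mu_W,\sigma)\cong\pi(W).$$
Lemma 4 also gives
$$\delta(W)=\lambda(A)\ \ge\ \Big\lfloor\frac{h_m}{|u|}\Big\rfloor\frac{Z(u)}{h_m}\,\lambda(\mathcal T_m)-2^{-m-1}.$$
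As $m\to\infty$, the right side tends to $\delta(u)>c$. So $W\in U(u,c)$ when $m$ is large enough. This completes the proof of the Theorem. ∎

**Remark.** Gao and Hill's proof also shows that topological conjugacy classes are dense in $\mathcal R^*$. To recover this, take $T=\pi(V)$ and erase nothing. Then $W$ comes from $V$ by replacing each copy of a building word with the equally long word $w_m$. The aperiodic sequence of gaps between the copies is unchanged, so $W$ is aperiodic and the same estimate applies. Such a replacement gives a topological conjugacy [GH2, Corollary 3.7].

## Appendix. The canonical words form a generating sequence

This is [GH2, Proposition 2.15]. The gcd–lcm step below follows [GH2].

Fix $V\in\mathcal R$, with gaps $g$. Identify each word from which $V$ is built with its number of zeros. These numbers form the infinite set $P$ of all $p$ such that $g$ is constant on each nonzero residue class mod $p$. On $P$, the relation $p\prec q$ is proper divisibility, and $p\prec_s q$ adds the condition $g(p)=g(2p)=\dots=g(q-p)$. The number $1$, which stands for the word $0$, is canonical.

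*The canonical numbers form a chain.* Suppose $p,q\in P$ and neither divides the other. Let $e$ be their gcd and $l$ their lcm. By the Chinese remainder theorem, a class mod $p$ meets a class mod $q$ whenever both lie in the same class mod $e$. So $g$ is constant on each nonzero class mod $e$. It is also constant on $e\mathbb N\setminus l\mathbb N$, because this set is the union of the nonzero classes mod $p$ and mod $q$ inside $e\mathbb N$, and both kinds occur. Hence
$$e,l\in P,\qquad e\prec_s l,\qquad g(p)=g(q).\tag{2}$$
Since $e\prec p\prec l$, the number $p$ is not canonical.

*The chain is infinite.* Given $p\in P$, let $b\in P$ be largest such that $b=p$ or $p\prec_s b$. It exists because $g$ does not have period $p$. We claim that $b$ is canonical.

Otherwise there are $a,b'\in P$ with $a\prec b\prec b'$ and $a\prec_s b'$. Then $g(a)=g(p)$. This follows from $a\prec_s b'$ if $a\mid p$, from $p\prec_s b$ if $p\mid a$, and from (2) in the remaining case. So $g$ equals $g(p)$ at the multiples of $b$ below $b'$. It also equals $g(p)$ at each multiple of $p$ not divisible by $b$, by reduction mod $b$. Thus $p\prec_s b'$, contradicting the choice of $b$. ∎

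## References

[AFP] T. Adams, S. Ferenczi and K. Petersen, *Constructive symbolic presentations of rank one measure-preserving systems*, Colloq. Math. 150 (2017), 243–255. arXiv:1610.09927.

[D] A. I. Danilenko, *Rank-one actions, their $(C,F)$-models and constructions with bounded parameters*, J. Anal. Math. 139 (2019). arXiv:1610.09851.

[F] M. Foreman, *Models for measure preserving transformations*, Topology Appl. 157 (2010), 1404–1414.

[GH1] S. Gao and A. Hill, *A model for rank one measure preserving transformations*, Topology Appl. 174 (2014). arXiv:1308.2340. Numbering refers to the arXiv version.

[GH2] S. Gao and A. Hill, *Topological isomorphism for rank-1 systems*, J. Anal. Math. 128 (2016). arXiv:1207.4527.

[GH3] S. Gao and A. Hill, *Bounded rank-one transformations*, arXiv:1309.1855.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
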